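# The Size of the Resonance Domain of the Elastic Pendulum at Almost Every Higher Order Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known upper estimate for the size of the resonance domain of the elastic pendulum has been found numerically to be sharp at four resonances. We prove that it is sharp at these four and at a set of resonances of density one, and we give the asymptotic constant. The main step is a $p$-adic proof that the first resonant coefficient of the normal form does not vanish. At the same resonances, symplectic splitting methods reproduce the size of the domain with a step size independent of the energy.

**Keywords.** Hamiltonian mechanics, higher order resonance, elastic pendulum, normal form, symplectic integration.

## 1 Introduction

At a higher order resonance, two oscillators exchange energy only in a thin part of phase space, the resonance domain. Its size is governed by one coefficient of high degree in the normal form. That coefficient is nonzero for a generic Hamiltonian. A given mechanical system is a harder matter, because the coefficient is a sum of many terms of both signs. The elastic pendulum has no parameter left to vary once its frequency ratio is fixed, so genericity arguments do not apply to it.

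The first upper bound on the size of the domain is due to Sanders [1]. Tuwankotta and Verhulst [2] improved it to
$$d_\varepsilon=O\big(\varepsilon^{(D-4)/2}\big).\tag{1}$$
Here $\varepsilon^2$ is the energy and $D$ is the lowest degree at which a resonant term can occur. For the elastic pendulum at $m:n$ resonance, $D=m+n$ if $m$ is even and $D=2(m+n)$ if $m$ is odd. Numerical evidence that (1) is sharp was given in [2] for $4:1$ and $6:1$. Tuwankotta and Quispel [3] added $4:3$ and $3:1$ by means of a symplectic integrator, and noted that their procedure cannot reach very high orders. Later work treats the resonant zones of generic maps [4], and the non-integrability [5] and global phase portrait [6] of the elastic pendulum. We know of no earlier proof that (1) is sharp for infinitely many resonances of this system.

In this paper we prove that
$$d_\varepsilon\sim\Gamma\,\varepsilon^{(D-4)/2}\quad\text{with }\Gamma>0$$
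for all but $o(X^2)$ of the roughly $3X^2/\pi^2$ resonances with $m\le X$. The resonances covered include $3:1$ and every $m:n$ with $m$ even and $m+n$ prime, hence all four cases of [3].

Some ingredients are standard. The reduction of a resonance to a pendulum equation is classical [1, 2, 4], and so is backward error analysis [7]. Our description of the resonant coefficient is a Hamilton–Jacobi version of the perturbation series that Libanov, Rubakov and Troitsky [8] used for amplitudes at threshold. The new part is the arithmetic proof that this coefficient is nonzero.

Section 2 recalls what we need about splitting methods, and Section 3 describes the model and its normal form. In Section 4 we prove the non-vanishing result and then compute the size of the resonance domain, both for the flow and for the integrator.

## 2 Symplectic Integration

Let $H=H_2+H^1+\dots+H^l$ be a Hamiltonian in $(z,x,p_z,p_x)$, where $H_2$ is quadratic and the $H^i$ are analytic and of order at least three. We assume that each part is *even*, that is, invariant under $(x,p_x)\mapsto(-x,-p_x)$.

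A splitting method $\Psi_h$ is a composition of the exact flows of these parts, over times proportional to the step $h$. Let $\kappa\ge1$ be its order. The method of [3] is of this type, with $\kappa=4$.

Fix a degree $L$. The even polynomials with terms of degree $2$ to $L$, taken modulo higher degrees, form a finite-dimensional Lie algebra under the Poisson bracket. The Baker–Campbell–Hausdorff series therefore converges in this algebra for small $h$. It gives an even polynomial $H_h$ whose time-$h$ flow agrees with $\Psi_h$ up to degree $L-1$ (compare [7, Chapter IX]).

The coefficients of $H_h$ differ from those of $H$ by $O(h^\kappa)$. Its quadratic part is exactly $H_2$, because the polynomials of order at least three form an ideal. After rescaling the coordinates by $\varepsilon$, we have on bounded sets
$$\Psi_h=(\text{time-}h\text{ flow of }H_h)+O(h\varepsilon^{L-1}).\tag{2}$$

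## 3 The Elastic Pendulum

We choose units in which the mass, the loaded length and the spring frequency equal one. The swing frequency is then $\mu=n/m\in(0,1)$, with $m,n$ coprime. Let $z$ and $x$ be the downward and horizontal displacements, and put $r=\sqrt{(1+z)^2+x^2}$ and $\lambda=1-\mu^2$. Then
$$H=\tfrac12(p_z^2+p_x^2)+V,\qquad V=\tfrac12z^2+\tfrac12\mu^2x^2+\lambda G,\qquad G=1+z+\tfrac12x^2-r.\tag{3}$$
The polar coordinates of [3], suitably scaled, differ from these by an even canonical transformation tangent to the identity.

We label a resonance by the coprime pair $(N,K)$ with $2\mu=N/K$. Thus $0<N<2K$ and $D=N+2K$. The case $K=1$ is the $2:1$ resonance. From now on $K\ge2$, so that $D\ge5$.

Introduce the complex coordinates
$$A=\tfrac12(z-ip_z),\qquad a=z+ip_z,\qquad B=\tfrac12(x+ip_x/\mu),\qquad b=ip_x-\mu x.$$
Up to a common constant factor in the symplectic form, $(A,a)$ and $(B,b)$ are canonical pairs. The actions are $I_1=Aa$ and $I_2=-Bb$, and
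$$H=Aa-\mu Bb+\lambda G\big(A+\tfrac12a,\;B-\tfrac1{2\mu}b\big).$$
For $v=(v_1,v_2)\in\mathbb Z^2$ write
$$\zeta^v=A^{v_1}B^{2v_2},\qquad |v|=v_1+2v_2,\qquad d(v)=v_1-2\mu v_2.$$
The symbol $O_j$ stands for terms of degree at least $j$.

Consider the formal even Lagrangian surfaces tangent to the plane $a=b=0$. Each is a graph $(a,b)=\nabla S$, where $S=\sum_{|v|\ge3}S_v\zeta^v$. On such a graph
$$H=\sum_v d(v)S_v\zeta^v+\lambda G\big(A+\tfrac12S_A,\;B-\tfrac1{2\mu}S_B\big).\tag{4}$$
The coefficient of $\zeta^v$ in the last term involves only coefficients of $S$ of lower degree. The only nonzero $v\ge0$ with $|v|\le D$ and $d(v)=0$ is $(N,K)$. So we can choose $S$ recursively to obtain
$$H=C\,A^NB^{2K}+O_{D+1}\quad\text{on the surface},\tag{5}$$
and the rational number $C=C(N,K)$ is uniquely determined.

A reparametrization tangent to the identity does not change the leading term in (5). This has two consequences. First, $C$ is invariant under even canonical transformations tangent to the identity. Second, we may write the surface as $i(p_z,p_x)=\nabla W(z,x)$, with $W=-\frac12z^2+\frac12\mu x^2+O_3$, and find $C$ from
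$$V-\tfrac12|\nabla W|^2=C\,z^Nx^{2K}+O_{D+1}.\tag{6}$$

By the first consequence, $C$ is the coefficient of $A^NB^{2K}$ in the Birkhoff normal form. Note that $|A|^2=I_1/2$ and $|B|^2=I_2/(2\mu)$. After rescaling by $\varepsilon$, and with suitable origins for the angles, the normal form is therefore
$$H=I_1+\mu I_2+\varepsilon^2Z_\varepsilon(I)+\varepsilon^{D-2}R(I)\cos(N\theta_1-2K\theta_2)+O(\varepsilon^{D-1}),\tag{7}$$
where
$$R=2C\,(I_1/2)^{N/2}\big(I_2/(2\mu)\big)^K,\qquad Z_\varepsilon=Q+O(\varepsilon^2).$$

To find $Q$ we use $G=\frac12zx^2-\frac12z^2x^2+\frac18x^4+O_5$. The quartic part of $H$ has mean
$$\lambda\Big(-\frac{I_1I_2}{2\mu}+\frac{3I_2^2}{16\mu^2}\Big).$$
The cubic part is
$$f\big[\cos\theta_1+\tfrac12\cos(\theta_1+2\theta_2)+\tfrac12\cos(\theta_1-2\theta_2)\big],\qquad f^2=\frac{\lambda^2I_1I_2^2}{2\mu^2}.$$
Removing a harmonic $f_k\cos(k\cdot\theta)$ adds $-k\cdot\nabla_I(f_k^2)/(4k_1+4\mu k_2)$ to the mean. The sum is
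$$Q=\frac{\lambda}{16(1-4\mu^2)}\big(24\mu I_1I_2-(1+8\mu^2)I_2^2\big).$$
On the line $I_1+\mu I_2=1$ this equals $\text{const}-\tau(I_2-I_2^*)^2$, where
$$\tau=\frac{\lambda(1+32\mu^2)}{16(1-4\mu^2)},\qquad I_2^*=\frac{12\mu}{1+32\mu^2},\qquad I_1^*=\frac{1+20\mu^2}{1+32\mu^2}.\tag{8}$$
Both actions are positive. Hence, at small energy, the resonance manifold exists at every higher order resonance. This corrects a remark in [3, Section 3] that it can be absent for ratios close to $1:1$.

Let $\mathcal P$ be the Poincaré map on $\{z=0,\ p_z>0\}$ at energy $\varepsilon^2$. Let $(\varrho,\theta)$ be polar coordinates for $(\sqrt\mu\,x,\ p_x/\sqrt\mu)/\varepsilon$. Fix a small annulus around the circle $\varrho=\sqrt{2I_2^*}$. By (7) and (8), $\mathcal P^{2K}$ is a twist map close to the identity there. Its invariant curves around the origin are graphs $\varrho(\theta)$, by Birkhoff's theorem [9]. We define the *size of the resonance domain* as
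$$d_\varepsilon=\inf\,\max_\theta|\varrho_+(\theta)-\varrho_-(\theta)|,$$
where the infimum is over pairs of such curves whose rotation numbers have opposite signs. For an integrable map this is the distance between the outer and inner heteroclinic cycles, which is the quantity measured in [3].

## 4 Analytical Studies on the Elastic Pendulum

The central result is the following.

**Theorem 1.**

(a) $C\ne0$ if $m$ is even and $m+n\ge5$ is prime. Also $C\neq0$ for $m:n=3:1$.

(b) The number of higher order resonances with $m\le X$ and $C=0$ is $o(X^2)$.

We prove (a) in Section 4.1. In Section 4.2 we transfer non-vanishing from one resonance to others of much higher order. In Section 4.3 we show that two such transfers reach almost every resonance.

For a prime $p$, a rational number is called *integral* if $\operatorname{ord}_p\ge0$ and a *unit* if $\operatorname{ord}_p=0$. All Taylor coefficients of $H$ lie in $\mathbb Z[\frac12,\mu,\mu^{-1}]$.

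### 4.1 Resonances of Prime Order and the 3:1 Resonance

Suppose that $D=p$ is prime. Then $\mu\equiv-1\pmod p$, and $\lambda=(2K-N)p/(4K^2)$ has $\operatorname{ord}_p\lambda=1$. Moreover $d(v)\equiv|v|$ is a unit for $3\le|v|<p$.

By induction in (4), all $S_v$ with $|v|<p$ are divisible by $p$. So $C/\lambda$ is congruent to the coefficient of $z^Nx^{2K}$ in $G$:
$$\frac C\lambda\equiv-\binom{1/2}{K}\binom{1-2K}{N}=\pm\binom{1/2}{K}\binom{p-2}{N}\pmod p.$$
Both binomial coefficients are ratios of products of nonzero integers smaller than $p$ in absolute value. Hence $\operatorname{ord}_pC=1$, and $C\ne0$.

For $3:1$ we have $(N,K)=(2,3)$, and we compute $C$ directly. Use the coordinates $\rho=r-1$ and $\eta=r-1-z=\frac12x^2+O_3$. In these coordinates
$$2V=\rho^2+2\mu^2\eta,\qquad|\nabla W|^2=W_\rho^2+\frac{2\eta}{r}W_\eta(W_\rho+W_\eta).$$
With $3W=-\frac32\rho^2+U$, equation (6) becomes
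$$(1+\rho)(U_\rho^2-6\rho U_\rho-2\eta)+2\eta U_\eta(U_\eta+U_\rho-3\rho)=-144\,C\rho^2\eta^3+O_9.$$
Put $U=\sum U_i(\rho)\eta^i$. The first three powers of $\eta$ give, to the relevant orders in $\rho$,
$$(1+\rho)(3\rho U_1'+1)=U_1(U_1-3\rho),$$
$$-6\rho(1+\rho)U_2'+(8U_1-12\rho)U_2+(1+\rho)U_1'^2+2U_1U_1'=0,$$
$$-6\rho(1+\rho)U_3'+(12U_1-18\rho)U_3+T=-144\,C\rho^2,$$
where $T=2(1+\rho)U_1'U_2'+2U_1U_2'+4U_1'U_2+8U_2^2$. Solving in turn, we find
$$U_1=1-4\rho+10\rho^2-\tfrac{170}7\rho^3+\tfrac{410}7\rho^4+\cdots,$$
$$U_2=-1+14\rho-\tfrac{600}7\rho^2+\tfrac{2768}7\rho^3+\cdots,$$
$$T=-60+\tfrac{5856}7\rho-\tfrac{46968}7\rho^2+\cdots,\qquad U_3=5-\tfrac{591}7\rho+\cdots.$$
The coefficient of $\rho^2$ in the third equation is $72\cdot\frac{591}7+600-\frac{46968}7=-\frac{216}7$. Hence $C(2,3)=3/14$. This proves Theorem 1(a).

### 4.2 Transfer from One Resonance to Another

The idea is to choose a prime $p$ for which, $p$-adically, only two harmonics have small divisors that matter. One belongs to a resonance already treated. The other belongs to the linearization along the vertical mode, and can be computed explicitly.

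**Proposition.** Let $(N,K)$ and $(j,k)$ be resonances with $k\ge3$ and $K=1+\beta k$, where $\beta\ge1$ is an integer. Suppose that

1. $p=kN-jK$ is a prime larger than both $D=N+2K$ and $33k^2$;
2. $s=N-\beta j$ is odd;
3. $C(j,k)$ is a unit at $p$.

Then $\operatorname{ord}_pC(N,K)=-2\beta$. In particular $C(N,K)\ne0$.

*Proof.* All congruences are modulo $p$, and all series are truncated at degree $D$. We have $p=ks-j$, so $33k<s\le N$. Also $\mu$ is a unit and
$$2\mu\equiv j/k\equiv s.$$
By (8),
$$\tau\equiv\frac{(4k^2-j^2)(k^2+8j^2)}{64k^2(k^2-j^2)}.$$
Each factor is nonzero and smaller than $p$ in absolute value, so $\tau$ is a unit.

*Step 1: a partial normal form.* The lattice $\Lambda=\{u\in\mathbb Z^2:d(u)\equiv0\}$ has index $p$. It contains
$$v'=(s,1),\qquad v''=(j,k).$$
These vectors have determinant $p$, so they form a basis. Furthermore
$$(N,K)=v'+\beta v'',\qquad d(v')=\beta p/K,\qquad d(v'')=-p/K.$$

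Every even monomial can be written, up to sign, as $\zeta^uI_1^{e_1}I_2^{e_2}$ with $u_1\ge-e_1$ and $2u_2\ge-e_2$. Its divisor in the normalization procedure is $\pm d(u)$. We remove all monomials with $u\notin\Lambda$ by Lie transforms. The divisors used are units, and so are the factorials, because $p>D$. We obtain an even canonical transformation $\Phi$ with integral coefficients such that
$$\tilde H=H\circ\Phi=H_2+\sum_{u\in\Lambda,\;e}h_{u,e}\,\zeta^uI^e,\qquad h_{u,e}\ \text{integral}.$$

If $u\in\Lambda$ and $|u_1|+2|u_2|\le j+2k$, then $|ku_1-ju_2|<4k^2<p$. So such a $u$ is $0$ or $\pm v''$. In particular $\tilde H$ has no cubic terms, and its quartic part is $Q$. Let $c'$ and $c''$ be the coefficients of $\zeta^{v'}$ and $\zeta^{v''}$ in $\tilde H$.

*Step 2: $c'$ and $c''$ are units.* Consider the surface $\Phi(\{a=b=0\})$. Its generating functions $S$ and $W$ are integral, since integration only introduces denominators up to $D$. The restriction of $H$ to this surface is $\tilde H(A,B,0,0)$, up to an integral reparametrization tangent to the identity that commutes with the reflection.

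By Step 1 this restriction is $c''\zeta^{v''}+O_{j+2k+1}$. Modulo $p$, the recursion (4) coincides with the one for $\mu=j/(2k)$, and its divisors are units below degree $j+2k$. Hence $c''\equiv C(j,k)$, which is a unit.

Next, $\tilde H(A,B,0,0)=c'A^sB^2+O(B^4)$, because $v'$ is the only nonzero point $u\ge0$ of $\Lambda$ with $u_2\le1$ and $|u|\le D$. It follows that $W=-\frac12z^2+\frac12x^2w(z)+O(x^4)$, with $w(0)=\mu$ and
$$\frac{\mu^2+z}{1+z}+zw'-w^2=2c'z^s+O(z^{s+1}).$$
Write $w=\mu-zY'/Y$ with $Y=\sum Y_iz^i$ and $Y_0=1$. The $Y_i$ with $i\le s$ are integral. The equation becomes the hypergeometric recursion
$$i(i-2\mu)Y_i+(i-\mu)(i-2-\mu)Y_{i-1}=\begin{cases}0,&1\le i<s,\\-2c',&i=s.\end{cases}$$
Since $2\mu\equiv s$, we get
$$2c'\equiv\pm\frac{1}{4^s\,(s-1)!^2}\prod_{i=1}^s(2i-s)(2i-4-s).$$
Because $s$ is odd, the factors in the product are nonzero. They are at most $s+2<p$ in absolute value. So $c'$ is a unit.

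*Step 3: the dominant terms.* We now compute $C=C(N,K)$ from $\tilde H$, and let $S$ denote the corresponding solution of (5). On its graph $I_1=AS_A$ and $I_2=-BS_B$. By induction $S$ is supported on $\Lambda$. If $v\in\Lambda$, $v\ge0$ and $0<|v|<D$, then $0<|Kd(v)|\le KD<p^2$. Hence $d(v)/p$ is a unit.

Let $\nu$ be the linear form with $\nu(v')=\nu(v'')=1$, namely
$$\nu(u)=\frac{(k-1)u_1+(s-j)u_2}{p}.$$
It takes integer values on $\Lambda$. Put $S_v=p^{1-2\nu(v)}\sigma_v$ and $\sigma=\sum\sigma_v\zeta^v$, and multiply the equation for $\zeta^v$ by $p^{2\nu(v)-2}$. With $|e|=e_1+e_2$, equation (5) becomes
$$\sum_v\frac{d(v)}p\sigma_v\zeta^v+\sum_{u,e}p^{\,2\nu(u)+|e|-2}h_{u,e}\,\zeta^u(A\sigma_A)^{e_1}(-B\sigma_B)^{e_2}=p^{2\beta}C\,\zeta^{(N,K)}.\tag{9}$$

We claim that the exponent of $p$ in the second sum is positive, except for the terms $c'\zeta^{v'}$, $c''\zeta^{v''}$ and $Q$, where it is zero. We have $0<(k-1)/p<1/(2k)$ and $0<(s-j)/p<1/k$. These give $\nu(u)\ge-|e|/(2k)\ge-|e|/6$. There are three cases.

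- If $\nu(u)\le-1$, then $|e|\ge6$, and the exponent is at least $\frac23|e|-2>0$.
- If $\nu(u)=0$, then $u$ is an integer multiple of $v'-v''=(s-j,1-k)$. For $u\ne0$ this forces $|e|\ge\min(s-j,2k-2)\ge4$. For $u=0$ the exponent is $|e|-2\ge0$, and it vanishes only for $Q$.
- If $\nu(u)\ge1$, the exponent is nonnegative, and it vanishes only when $\nu(u)=1$ and $e=0$. Then $u=v''+t(v'-v'')\ge0$ for an integer $t$. Since $s>2j$ and $k\ge3$, this forces $t=0$ or $t=1$.

This proves the claim. By induction on the degree, $\sigma$ and $p^{2\beta}C$ are integral.

*Step 4: solution modulo $p$.* Since $\sigma$ is supported on $\Lambda$, we have $A\sigma_A\equiv\mu B\sigma_B$. So the contribution of $Q$ reduces to $-\tau(B\sigma_B)^2$. Put $\xi_1=\zeta^{v'}$, $\xi_2=\zeta^{v''}$ and $\partial_i=\xi_i\,\partial/\partial\xi_i$. Modulo $p$, the series $\sigma$ is a power series in $\xi_1,\xi_2$, and (9) reads
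$$K^{-1}(\beta\partial_1-\partial_2)\sigma-4\tau(\partial_1\sigma+k\partial_2\sigma)^2+c'\xi_1+c''\xi_2\equiv p^{2\beta}C\,\xi_1\xi_2^\beta.$$
Write $\sigma\equiv f(\xi_2)+\xi_1g(\xi_2)+O(\xi_1^2)$ and set $t=-4k^2K\tau\,\partial_2f$. The terms free of $\xi_1$ give
$$t(1-t)\equiv\gamma\xi_2,\qquad\gamma=-4k^2K^2\tau c''.$$
As $\gamma$ is a unit, we can use $t$ as the variable, and $(1-2t)\partial_2=t(1-t)\,d/dt$. The terms linear in $\xi_1$ give
$$\Big(\beta+\frac{2t}k\Big)g-t(1-t)\frac{dg}{dt}+Kc'\equiv Kp^{2\beta}C\,\gamma^{-\beta}t^\beta+O(t^{\beta+1}).$$
For $g=\sum g_it^i$ this means $\beta g_0\equiv-Kc'$ and
$$(\beta-i)g_i+(i-1+2/k)g_{i-1}\equiv0\qquad(0<i<\beta).$$
The coefficient of $t^\beta$ then yields
$$p^{2\beta}C\equiv c'\,\frac{(4kK^2\tau c'')^\beta}{\beta!}\prod_{i=0}^{\beta-1}(ik+2).$$
Since $\beta$ and all the numbers $ik+2$ lie between $1$ and $K<p$, the right hand side is a unit. ∎

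To check the third hypothesis we need a crude bound.

**Lemma 1.** If $C(j,k)\ne0$, then at most $k^{O(1)}$ primes divide its numerator or denominator.

*Proof.* At the resonance $(j,k)$ the recursion (4) stops at a degree below $4k$. It expresses $S_v$ as a rational linear combination of products $\prod S_u$ with $\sum(|u|-2)\le|v|-3$. The multipliers are built from Taylor coefficients of $\lambda G$, powers of $2$ and $\mu$, multinomial coefficients, exponents, and $1/d(v)$.

Hence there is an integer $M$ with $\log M=k^{O(1)}$ that clears the denominators of all multipliers and exceeds the sum of their absolute values. By induction, $M^{|v|-2}S_v\in\mathbb Z$ and $|S_v|\le M^{|v|-2}$. The same bounds hold for $C(j,k)$, with $|v|=j+2k$. So its numerator and denominator are at most $M^{8k}$. ∎

### 4.3 Almost All Resonances

We prove Theorem 1(b). Since $K\le m$, it is enough to count pairs with $K\le X$. We use two standard results [10], in which $\phi$ is Euler's function.

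- **Siegel–Walfisz.** For $y\le Y$ and $M\le(\log Y)^{O(1)}$, the sum of $\log p$ over primes $p\le y$ in a reduced class modulo $M$ is $y/\phi(M)+O(Ye^{-c\sqrt{\log Y}})$, with $c>0$.
- **Brun–Titchmarsh.** For $y\ge 2M$, such a class contains $O\big(y/(\phi(M)\log(y/M))\big)$ primes up to $y$.

Fix an even $q\ge6$ such that $2q+1$ is prime. There are arbitrarily large such $q$, and $C(1,q)\neq0$ by Section 4.1. Fix also $\alpha>2$, and let $X$ be large. Define
$$\mathcal L=\{\ell\text{ prime}:\ \ell\equiv q+1\!\!\pmod{2q},\ \ (\log X)^2\le\ell\le(\log X)^\alpha\},$$
$$\mathcal K=\{2^i\ell:\ \ell\in\mathcal L,\ 1\le2^i\le\log X\}.$$
By Mertens' theorem for progressions, $\sum_{\ell\in\mathcal L}1/\ell$ tends to $E=\log(\alpha/2)/\phi(2q)$.

For $k\in\mathcal K$ put $L_k(j)=j+2k$ if $k$ is even, and $L_k(j)=qj-k$ if $k$ is odd. Let
$$J_k=\{j\in[4k/q,\,5k/q]:\ j\not\equiv k\!\!\pmod2,\ \ L_k(j)\text{ prime}\}.$$
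For $j\in J_k$ we have $j<k<L_k(j)$, so $j$ and $k$ are coprime. Moreover
$$C(j,k)\ne0\qquad(j\in J_k).\tag{10}$$
For even $k$ this is Section 4.1. For odd $k$ we apply the Proposition to pass from $(1,q)$ to $(j,k)$. The prime is $qj-k\ge3k>j+2k$. For large $X$ it exceeds $33q^2$ and makes $C(1,q)$ a unit. Finally $j-(k-1)/q$ is odd, since $j$ is even and $(k-1)/q$ is odd.

Let $\Omega$ be the region
$$X/q\le K\le X,\qquad 10K/q\le N<2K.$$
We say that $(N,K)$ is *matched* with $k$ if $K=1+\beta k$ and $N+\beta(k+1)$ is odd. Suppose that a pair in $\Omega$ is matched with $k$, and let $j\in J_k$. Then $N-\beta j$ is odd, and
$$p_j=kN-jK\ge5kK/q>\max(D,33k^2).$$
So the first two hypotheses of the Proposition hold as soon as $p_j$ is prime.

**Lemma 2.** Uniformly in $k\in\mathcal K$, only $o(X^2/k)$ coprime pairs in $\Omega$ are matched with $k$ and have no prime among the $p_j$, $j\in J_k$.

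*Proof.* Fix $w>q$, and let $P$ be the product of the primes up to $w$. Split the matched pairs into classes according to $(N,\beta)$ modulo $P$. Discard the classes in which $N$, $K$ and $P$ have a common factor. Let $\Omega'$ be the set of all points of $\Omega$ in one remaining class, so that $|\Omega'|\asymp X^2/(kP^2)$.

Choose $j_0$ modulo $P$ such that $j_0\not\equiv k\pmod2$ and both $L_k(j_0)$ and $p_{j_0}$ are coprime to $P$. This is possible for the following reasons. At the prime $2$, the parity conditions already make both numbers odd. Modulo an odd prime dividing $P$, neither linear form in $j$ vanishes identically, so at most two residues are excluded.

Let $J=\{j\in J_k:j\equiv j_0\pmod P\}$. The prime number theorem for progressions gives
$$|J|\sim\frac{k}{q\,\phi(P)\log k}.$$
In particular $|J|/\log X\to\infty$.

Put $F(M)=M/\phi(M)$. Let $\vartheta(n)=\log n$ for prime $n$, and $\vartheta(n)=0$ otherwise. For fixed $\beta$, the number $p_j$ runs through consecutive terms of a reduced class modulo $kP$. By Siegel–Walfisz,
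$$\sum_{\Omega'}\vartheta(p_j)\sim F(kP)\,|\Omega'|.$$

Now let $j'\ne j$, and fix a prime value of $p_j$. There are $O(X)$ such values. Then $p_{j'}=p_j+(j-j')K$ runs through consecutive terms of a class modulo $|j-j'|kP$. This class is reduced, because $p_j$ is a prime larger than $|j-j'|$. A second application of Siegel–Walfisz gives, uniformly in $j$ and $j'$,
$$\sum_{\Omega'}\vartheta(p_j)\vartheta(p_{j'})\sim F(kP)\,F(|j-j'|kP)\,|\Omega'|.$$

Next,
$$1\le\frac{F(|j-j'|kP)}{F(kP)}\le\sum_{t\mid j-j',\ (t,P)=1}\frac1{\phi(t)}.$$
The divisors $t>\sqrt k$ contribute $o(1)$, by the divisor bound. Every other divisor $t\neq1$ in the sum exceeds $w$. By Brun–Titchmarsh applied to $L_k(j')$, such a $t$ divides $j-j'$ for a proportion $O_q(1/\phi(t))$ of the $j'\in J$. Since $\sum_{t>w}\phi(t)^{-2}=O(1/w)$, the mean of the ratio over pairs $j\ne j'$ is $1+O_q(1/w)+o(1)$.

Consider the function $\sum_{j\in J}\vartheta(p_j)$ on $\Omega'$. Its mean is asymptotic to $|J|F(kP)$. The terms with $j=j'$ contribute a fraction $O(\log X/|J|)=o(1)$ of its second moment. So its variance is $O_q(1/w)+o(1)$ times the square of its mean. By Chebyshev's inequality, it vanishes on at most that proportion of $\Omega'$. Summing over the classes and letting $w\to\infty$ proves the lemma. ∎

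By the Proposition and (10), a resonance with $K\le X$ and $C=0$ must fall into one of the following groups.

1. **It lies outside $\Omega$.** There are $O(X^2/q)$ such pairs.

2. **It is matched with no $k\in\mathcal K$.** Suppose that $\ell\in\mathcal L$ divides $K-1$, and that the exact power $2^i$ dividing $K-1$ is at most $\log X$. If $N$ is odd, the pair is matched with $\ell$. If $N$ is even, then $K$ is odd and the pair is matched with $2^i\ell$. The condition on $2^i$ fails for $o(X)$ values of $K$. The number of divisors of $K-1$ in $\mathcal L$ has mean $E+o(1)$ and variance at most $E+o(1)$. So it is zero for at most $(1/E+o(1))X$ values of $K$. This group has at most $(2/E+o(1))X^2$ pairs.

3. **It is matched with some $k$, but no $p_j$ is prime.** Since $\sum_{k\in\mathcal K}1/k$ is bounded, Lemma 2 gives $o(X^2)$ such pairs.

4. **Some prime $p_j$ divides the numerator or denominator of $C(j,k)$.** By Lemma 1 there are $(\log X)^{O(1)}$ possible triples $(j,k,p_j)$. Each accounts for at most $X$ pairs.

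The total is at most $\big(O(1/q)+2/E+o(1)\big)X^2$. We let $X\to\infty$, then $\alpha\to\infty$, and finally $q\to\infty$. This completes the proof of Theorem 1. ∎

### 4.4 Computation of the Size of the Resonance Domain

**Theorem 2.** At every higher order resonance, $d_\varepsilon=(\Gamma+o(1))\,\varepsilon^{(D-4)/2}$ as $\varepsilon\to0$, where
$$\Gamma^2=\frac{32\,|1-4\mu^2|}{3\mu(1-\mu^2)}\left(\frac{1+20\mu^2}{2+64\mu^2}\right)^{N/2}\left(\frac6{1+32\mu^2}\right)^K|C(N,K)|.$$
In particular, (1) is sharp at all the resonances for which Theorem 1 gives $C\neq0$, and these have density one.

*Proof.* In (7), solve $H=1$ for $I_1$ and use $\theta_1$ as time. Put $\chi=\theta_2-\mu\theta_1$. The reduced Hamiltonian is
$$\varepsilon^2k_\varepsilon(I_2)+\varepsilon^{D-2}R(1-\mu I_2,I_2)\cos2K\chi+O(\varepsilon^{D-1}),$$
with $k_\varepsilon=Q(1-\mu I_2,I_2)+O(\varepsilon^2)$. It is analytic and $4\pi K$-periodic in time.

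Let $I_2^\varepsilon$ be the critical point of $k_\varepsilon$ near $I_2^*$. Set $I_2=I_2^\varepsilon+\varepsilon^{(D-4)/2}y$ and $R^*=R(I^*)$. For bounded $y$, the Hamiltonian in the variables $(\chi,y)$ is
$$\varepsilon^{D/2}\big[-\tau y^2+R^*\cos2K\chi+O(\varepsilon^{1/2})\big].\tag{11}$$

Away from the equilibria and separatrices, the frequency of the pendulum in (11) has nonzero derivative with respect to its action. In its action-angle variables, the period map has the form
$$(\varphi,\mathcal J)\mapsto\big(\varphi+\delta\omega(\mathcal J),\ \mathcal J\big)+o(\delta),\qquad\delta=\varepsilon^{D/2},\quad\omega'\ne0.$$
This map is exact symplectic, and the estimate holds on a fixed complex neighbourhood. Moser's theorem, in its small twist form [11, §§32–34], gives invariant curves that are $C^1$-close to level curves of the pendulum, in any prescribed band of regular levels.

For the upper bound, take rotating curves just above and just below the separatrices. Their rotation numbers have opposite signs. Their maximal distance in $y$ is arbitrarily close to $2\sqrt{2|R^*/\tau|}$. This also holds when $R^*=0$.

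For the lower bound, suppose that $R^*\neq0$, and take a librating curve just inside a separatrix. Its points have rotation number zero around the origin. By the twist property, it lies between any two invariant graphs whose rotation numbers have opposite signs. Its thickness in $y$ is again arbitrarily close to $2\sqrt{2|R^*/\tau|}$.

Finally, the passage to the original section and coordinates is $O(\varepsilon)$-close to the identity in $C^1$. So it changes these distances by a factor $1+o(1)$. Since $I_2=\varrho^2/2$ to leading order, we obtain $\Gamma^2=4|R^*|/(|\tau|I_2^*)$. Substituting (8) gives the stated formula. ∎

### 4.5 The Resonance Domain of the Integrator

Let $\Psi_h$ be a splitting method of order $\kappa$ as in Section 2. It may be applied to (3) itself, using the rotation $H_2$ and the kick $\lambda G$. It may also be applied, as in [3], to the polar Hamiltonian truncated at degree $D$. The quantities $Q$ and $C$ are the same in both cases. Let $H_h$ be the modified Hamiltonian with $L=2D$.

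**Theorem 3.** Suppose that $C\ne0$. There is an $h_0>0$, independent of $\varepsilon$, such that for $0<h<h_0$ the resonance domain of $H_h$ has size
$$(\Gamma_h+o(1))\,\varepsilon^{(D-4)/2},\qquad\Gamma_h=\Gamma\,\big(1+O(h^\kappa)\big).$$
Numerical orbits starting in this domain conserve the corresponding pendulum energy, the bracket in (11), up to $o(1)$ for $0\le t\le\varepsilon^{-D}$.

*Proof.* The Hamiltonian $H_h$ is even and has quadratic part $H_2$. So it has a normal form of type (7), with a possible phase shift in the cosine. Its coefficients are $Q+O(h^\kappa)$ and $C+O(h^\kappa)$. The proof of Theorem 2 applies to it. Because $C\neq0$, it gives $\Gamma_h/\Gamma=1+O(h^\kappa)$.

Now normalize $H_h$ up to degree $2D$, and put $\mathcal E=I_1+\mu I_2$ in the new coordinates. By (2), both $H_h$ and $\mathcal E$ change by $O(h\varepsilon^{2D-1})$ in one step. So they change by $O(\varepsilon^{D-1})$ up to time $\varepsilon^{-D}$.

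Measure $y$ from the critical point on the initial level of $\mathcal E$. For bounded $y$, and up to a constant,
$$H_h-\mathcal E=\varepsilon^{D-2}\big[-\tau_hy^2+R_h^*\cos(2K\chi+\psi_h)+o(1)\big],$$
where $\tau_h$, $R^*_h$ and $\psi_h$ are the constants belonging to $H_h$. The bracket therefore changes by $o(1)$. Since $\tau_h\ne0$, this also keeps $y$ bounded. ∎

## 5 Discussion

Table 1 compares the exponents proved here with the measurements reported in [3]. The last row lists the next cases of prime order.

| Resonance | $D$ | Proved exponent | Measured in [3] | Reason for $C\ne0$ |
|---|---|---|---|---|
| $4:1$ | 5 | $1/2$ | 0.509 | $D$ prime |
| $6:1$ | 7 | $3/2$ | 1.508 | $D$ prime |
| $4:3$ | 7 | $3/2$ | 1.448 | $D$ prime |
| $3:1$ | 8 | $2$ | 2.090 | $C=3/14$ |
| $10:1,\ 8:3,\ 6:5$ | 11 | $7/2$ | not measured | $D$ prime |

*Table 1. The exponent of $\varepsilon$ in the size of the resonance domain.*

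A single coefficient of low order can always be found by direct calculation. The contribution of Theorem 1 is that it covers almost all orders and frequency ratios at once.

Theorem 3 supports the use of splitting methods in [3]. With a fixed step, the position of the domain may shift by $O(h^\kappa)$, which far exceeds its size when $\varepsilon$ is small. Its size is nevertheless correct to relative order $h^\kappa$. The pendulum energy is conserved over the square of the interaction time $\varepsilon^{-D/2}$.

The hypothesis $C\ne0$ matters here. If $C$ were zero, the integrator could create a resonant coefficient of order $h^\kappa$, and with it a spurious domain having the same exponent. An exponent measured at one step size therefore cannot by itself establish sharpness.

We have not proved that $C\ne0$ at every higher order resonance, although we know of no exception. The argument gives no explicit rate for the $o(X^2)$ in Theorem 1. Also, the admissible ranges of $\varepsilon$ and $h$ depend on the resonance.
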